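\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Non-normal solutions with prescribed zeros]{On the zero-sequences of non-normal solutions in Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider $f''+Af=0$, where $A$ is analytic in the unit disc and $(1-|z|^2)^2|A(z)|$ is bounded. Gr\"ohn proved that every infinite uniformly separated sequence is the zero-sequence of a non-normal Hardy space solution of such an equation. We determine all infinite sequences which have this property together with their small hyperbolic perturbations. They are the separated sequences of upper density less than one which satisfy an embedding inequality for positive harmonic functions. For these sequences $A$ can be chosen so that \emph{every} non-trivial solution is non-normal and lies in a Hardy space. If the zeros are uniformly separated, then all solutions can be placed in $H^p$ for every $p<\infty$.
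\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros and the normality of solutions of
\begin{equation} \label{eq:de}
f''+Af=0
\end{equation}
in the unit disc $\D$, when $A\in H^\infty_2$. For $\alpha>0$, we write $H^\infty_\alpha$ for the space of analytic functions with $\nm{g}_{H^\infty_\alpha}=\sup_{z\in\D}(1-|z|^2)^\alpha|g(z)|<\infty$. A function $f$ is normal if $(1-|z|^2)|f'(z)|/(1+|f(z)|^2)$ is bounded in $\D$. Our starting point is the following result of Gr\"ohn.

\begin{oldtheorem}[{\cite[Theorem~3]{G17}}] \label{thm:A}
If $\Lambda\subset\D$ is infinite and uniformly separated, then for some $A\in H^\infty_2$ the equation \eqref{eq:de} has a non-normal solution whose zero-sequence is $\Lambda$ and which lies in the Hardy space $H^p$ for some $p>0$.
\end{oldtheorem}

Two later results are closely related. By \cite{G25}, the coefficient in Theorem~\ref{thm:A} makes $|A|^2(1-|z|^2)^3\,dm$ a Carleson measure, where $m$ is the area measure, and this puts all solutions in $\bigcup_{p>0}H^p$. By \cite[Theorem~1]{G19} and the discussion following its proof, every separated sequence of upper density less than one is \emph{contained} in the zero-sequence of a non-normal solution. The full zero-sequence of that solution violates the Blaschke condition, so the solution lies in no Hardy space.

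We address three questions.
\begin{enumerate}
\item[(Q1)] By which condition can uniform separation be replaced in Theorem~\ref{thm:A}?
\item[(Q2)] Can all non-trivial solutions be non-normal at the same time?
\item[(Q3)] Can the exponent $p$ be taken arbitrarily large?
\end{enumerate}
For (Q1) we find the weakest condition which, like uniform separation, survives small perturbations of the sequence. Under this condition the answer to (Q2) is yes. The answer to (Q3) is yes for uniformly separated sequences, and no in general.

\section{Prescribed zeros} \label{sec:results}

Let $\varphi_a(z)=(a-z)/(1-\overline az)$, $\varrho(z,a)=|\varphi_a(z)|$ and $\Delta(a,r)=\{z:\varrho(z,a)<r\}$. A sequence $\Lambda\subset\D$ is separated if the mutual $\varrho$-distances of its points are bounded away from zero. It is uniformly separated if, in addition, the masses $1-|\lambda|$ placed at the points $\lambda\in\Lambda$ form a Carleson measure. The upper density of a separated sequence is
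\begin{equation*}
D^+(\Lambda)=\limsup_{r\to1^-}\,\Big(\log\frac1{1-r}\Big)^{-1}\sup_{a\in\D}\sum_{\lambda\in\Lambda\cap\Delta(a,r)}\big(1-\varrho(a,\lambda)\big).
\end{equation*}
We say that $\Lambda$ satisfies \eqref{eq:E} if there is a constant $C$ such that
\begin{equation} \label{eq:E}
\sum_{\lambda\in\Lambda}(1-|\lambda|^2)\,u(\lambda)\le C\Big(u(0)+\int_\D|\nabla u|\,dm\Big) \tag{E}
\end{equation}
for every \emph{positive} harmonic function $u$ in $\D$.

\begin{theorem} \label{thm:main}
Let $\Lambda\subset\D$ be an infinite separated sequence with $D^+(\Lambda)<1$. Then there is $A\in H^\infty_2$ such that
\begin{enumerate}
\item[\rm (i)] $\Lambda$ is precisely the zero-sequence of a solution of \eqref{eq:de};
\item[\rm (ii)] every non-trivial solution of \eqref{eq:de} is non-normal.
\end{enumerate}
If $\Lambda$ satisfies \eqref{eq:E}, then $A$ can be chosen so that also
\begin{enumerate}
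\item[\rm (iii)] all solutions of \eqref{eq:de} belong to $H^p$ for some $p>0$.
\end{enumerate}
Conversely, if $A\in H^\infty_2$ and a non-trivial solution of \eqref{eq:de} belongs to a Hardy space, then its zero-sequence satisfies \eqref{eq:E}, whatever its density.
\end{theorem}

A uniformly separated sequence has density zero. It satisfies \eqref{eq:E} by Carleson's embedding theorem, because analytic functions with area integrable derivative lie in $H^1$. Thus Theorem~\ref{thm:main} contains Theorem~\ref{thm:A}. Condition \eqref{eq:E} also holds for every separated sequence such that $\sum(1-|\lambda|)^\beta<\infty$ for some $\beta<1$, but it fails for some separated Blaschke sequences of density zero; see Remark~\ref{rem:E} and Example~\ref{ex:blocks}.

An $\eta$-perturbation of $\Lambda$ is a sequence $\{\lambda'\}_{\lambda\in\Lambda}$ with $\varrho(\lambda,\lambda')\le\eta$ for all $\lambda\in\Lambda$. The hypotheses of Theorem~\ref{thm:main} are optimal in the following sense.

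\begin{theorem} \label{thm:stable}
For an infinite sequence $\Lambda\subset\D$ the following are equivalent:
\begin{enumerate}
\item[\rm (a)] $\Lambda$ is separated, $D^+(\Lambda)<1$, and \eqref{eq:E} holds;
\item[\rm (b)] for some $\eta>0$, the conclusion of Theorem~\ref{thm:A} holds for every $\eta$-perturbation of~$\Lambda$;
\item[\rm (c)] for some $\eta>0$, every $\eta$-perturbation of $\Lambda$ admits $A\in H^\infty_2$ with the properties {\rm (i)--(iii)} of Theorem~\ref{thm:main}.
\end{enumerate}
\end{theorem}

Under the original hypothesis we reach the whole range of exponents. The endpoint $p=\infty$ is impossible, as bounded analytic functions are normal.

\begin{theorem} \label{thm:us}
Let $\Lambda\subset\D$ be infinite and uniformly separated. Then there is $A\in H^\infty_2$ such that $|A|^2(1-|z|^2)^3\,dm$ is a Carleson measure, $\Lambda$ is the zero-sequence of a solution of \eqref{eq:de}, and every non-trivial solution of \eqref{eq:de} is non-normal and belongs to $\bigcap_{0<p<\infty}H^p$.
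\end{theorem}

One might hope that $p$ is arbitrary in Theorem~\ref{thm:main} as well. One might also hope that the density condition serves only to make $\Lambda$ a zero-sequence, so that every infinite zero-sequence of a solution is that of a non-normal solution. Both statements are false.

\begin{theorem} \label{thm:sharp}
\begin{enumerate}
\item[\rm (a)] For each $p>0$ there is an infinite separated sequence of density zero which satisfies \eqref{eq:E}, but is not the zero-sequence of a solution $f\in H^p$ of \eqref{eq:de} for any $A\in H^\infty_2$.
\item[\rm (b)] There is an infinite sequence $\Lambda$ which is the zero-sequence of a bounded solution of \eqref{eq:de} for some $A\in H^\infty_2$, and such that for every $A\in H^\infty_2$ all solutions with zero-sequence $\Lambda$ are normal.
\end{enumerate}
\end{theorem}

We do not classify the individual sequences with $D^+(\Lambda)\ge1$. By Proposition~\ref{prop:density}, each of them has arbitrarily small perturbations which are not zero-sequences for any $A\in H^\infty_2$.

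\section{Factorization of solutions}

Let $\Sol(\Lambda)$ be the set of analytic functions which have zero-sequence $\Lambda$ and solve \eqref{eq:de} for some $A\in H^\infty_2$. It is empty unless $\Lambda$ is separated \cite[Theorem~3]{Sch}, so we assume separation from now on. Fix $0<\delta<1/10$ such that the discs $\Delta(\lambda,5\delta)$, $\lambda\in\Lambda$, are pairwise disjoint, and put
\[
\Omega=\{z\in\D:\varrho(z,\Lambda)\ge\delta\}.
\]
By the maximum principle, an $H^\infty_\alpha$-estimate for an analytic function extends from $\Omega$ to $\D$. The Bloch space $\B$ is given by $\nm{g}_\B=\nm{g'}_{H^\infty_1}<\infty$, and $\B_\Lambda$ consists of those $g\in\B$ whose derivative vanishes on $\Lambda$. The symbols $\lesssim$ and $\simeq$ denote estimates up to constants, $\sigma$ is the normalized arc length on $\partial\D$, and $P[\,\cdot\,]$ is the Poisson integral.

Write
\[
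t_a(z)=\frac{1-|a|^2}{1-\overline az},\qquad \kappa_a(z)=1-\varrho(z,a)^2=|t_a(z)|\,|t_z(a)|,
\]
and note that $|t_a|\le2$. Comparison with the standard area integral gives
\begin{equation} \label{eq:sum}
\sup_{z\in\D}\sum_{\lambda\in\Lambda}|t_\lambda(z)|^\alpha\,|t_z(\lambda)|^\beta<\infty,\qquad \alpha>1,\ \beta>0.
\end{equation}
In place of a Blaschke product we use a canonical product of Tsuji type, as is customary for zeros in Bergman spaces (see \cite{Lue}):
\[
G(z)=\prod_{\lambda\in\Lambda}\frac{|\lambda|}{\lambda}\,\varphi_\lambda(z)\exp\Big(\frac{1-|\lambda|^2}{2}\,\frac{1+\overline\lambda z}{1-\overline\lambda z}\Big),
\]
where $|\lambda|/\lambda=1$ if $\lambda=0$. It converges because $\sum(1-|\lambda|)^2<\infty$, and
\[
2\log|G|=\sum_{\lambda}\big(\log(1-\kappa_\lambda)+\kappa_\lambda+|z\,t_\lambda|^2\big),\qquad
\frac{G'(z)}{G(z)}=\sum_\lambda\frac{t_\lambda(z)^2}{z-\lambda}.
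\]
Hence \eqref{eq:sum} yields
\begin{equation} \label{eq:G}
|G|\gtrsim1\ \text{ on }\Omega,\qquad (1-|z|^2)\Big|\frac{G'(z)}{G(z)}\Big|\lesssim\frac1{\varrho(z,\Lambda)} .
\end{equation}
It also shows that the numbers
\[
c_\lambda=-(1-|\lambda|^2)\frac{G''(\lambda)}{2G'(\lambda)}=-2\overline\lambda-(1-|\lambda|^2)\sum_{\mu\in\Lambda\setminus\{\lambda\}}\frac{t_\mu(\lambda)^2}{\lambda-\mu}
\]
satisfy $|c_\lambda|\le C_0$, where $C_0$ depends only on $\delta$. For uniformly separated zeros, the next lemma is equivalent to \cite[Theorem~3]{G25}, whose proof we follow.

\begin{lemma} \label{lem:fact}
If $f\in\Sol(\Lambda)$, then
\begin{equation} \label{eq:logder}
(1-|z|^2)\Big|\frac{f'(z)}{f(z)}\Big|\le\frac{C}{\varrho(z,\Lambda)},\qquad z\in\D\setminus\Lambda,
\end{equation}
where $C$ depends only on an upper bound for $\nm{A}_{H^\infty_2}$. The set $\Sol(\Lambda)$ consists of the functions $Ge^g$ such that $g\in\B$ and $(1-|\lambda|^2)g'(\lambda)=c_\lambda$ for all $\lambda\in\Lambda$. In particular, if $f\in\Sol(\Lambda)$ then $\Sol(\Lambda)=\{fe^q:q\in\B_\Lambda\}$.
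\end{lemma}

\begin{proof}
Let $w=f^\star/f$, where $f^\star$ is a second solution normalized by $w'=f^{-2}$. By Nehari's criterion, $w$ is univalent in every disc $\Delta(z,\eta)$ with $\eta=\min\{1,\nm{A}_{H^\infty_2}^{-1/2}\}$; see \cite[Lemma~B]{G17}. Let $s=\min\{\eta,\varrho(z,\Lambda)\}$. Bieberbach's inequality for $\zeta\mapsto w(\varphi_z(s\zeta))$ gives $(1-|z|^2)|w''(z)/w'(z)|\le6/s$, as in \cite[Lemma~11]{GNR}. This proves \eqref{eq:logder}.

Write $f=Ge^g$. The interpolation condition on $g'$ says exactly that $f''$ vanishes on $\Lambda$, that is, that $A=-f''/f$ is analytic. If $f\in\Sol(\Lambda)$, then \eqref{eq:G} and \eqref{eq:logder} bound $(1-|z|^2)|g'|$ on $\Omega$, and so $g\in\B$. Conversely, if $g\in\B$ satisfies the interpolation condition, then $f'/f$ obeys an estimate of the form \eqref{eq:logder}. Since $-A=(f'/f)'+(f'/f)^2$, Cauchy's estimate bounds $(1-|z|^2)^2|A|$ on $\Omega$, and hence on $\D$.
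\end{proof}

For $f\in\Sol(\Lambda)$ put $M_f(z)=|f(z)|+(1-|z|^2)|f'(z)|$. Differentiation, together with \eqref{eq:de} and \eqref{eq:logder}, shows that
\begin{equation} \label{eq:M}
\log M_f\text{ is Lipschitz in the hyperbolic metric},\qquad M_f\simeq|f|\text{ on }\Omega.
\end{equation}
By \eqref{eq:logder} and \eqref{eq:M}, $f$ is normal if and only if $M_f$ is bounded on $\Lambda$. This criterion is \cite[Proposition~7]{GNR}.

Fix $z_0\in\Omega$ and let $w_f(z)=\int_{z_0}^zf(\zeta)^{-2}\,d\zeta$. This is a single-valued meromorphic function, and $fw_f$ is a solution linearly independent of $f$. For $z\in\Omega$, let $\gamma_z\subset\Omega$ be the path obtained from the segment $[z_0,z]$ by replacing every chord of a disc $\Delta(\lambda,\delta)$ by the shorter boundary arc. Each arc is at most $\pi/2$ times as long as its chord, and $\varrho((1-s)z_0+sz,sz)\le|z_0|$ for $0\le s\le 1$. Hence \eqref{eq:M} gives
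\begin{equation} \label{eq:path}
\int_{\gamma_z}\frac{|d\zeta|}{|f(\zeta)|^{2}}\lesssim\int_0^1\frac{ds}{M_f(sz)^2},\qquad z\in\Omega.
\end{equation}
Consequently,
\begin{equation} \label{eq:second}
|(fw_f)(z)|\lesssim M_f(z)\int_0^1\frac{ds}{M_f(sz)^2},\qquad z\in\D.
\end{equation}
The passage from $\Omega$ to $\D$ uses the maximum principle, \eqref{eq:M} and $\varrho(sz,s\zeta)\le\varrho(z,\zeta)$.

\section{Solutions in Hardy spaces}

If $\Lambda$ is a Blaschke sequence with Blaschke product $B$, then $G=Be^V$, where
\[
V(z)=\frac12\sum_{\lambda\in\Lambda}(1-|\lambda|^2)\frac{1+\overline\lambda z}{1-\overline\lambda z}.
\]
Put $N_\Lambda(\xi)=\sum_\lambda|t_\lambda(\xi)|^2$ for $\xi\in\partial\D$. Then $\int N_\Lambda\,d\sigma=\sum_\lambda(1-|\lambda|^2)$, and
\begin{equation} \label{eq:V}
2\re V=P[N_\Lambda]\ge\max\Big\{\sum_\lambda|t_\lambda|^2,\ \sum_\lambda\kappa_\lambda\Big\}\quad\text{in }\D.
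\end{equation}
Condition \eqref{eq:E} has a dual form. A similar duality for harmonic majorants, without the Bloch constraint, appears in \cite{HMNT}.

\begin{lemma} \label{lem:dual}
Condition \eqref{eq:E} holds if and only if $\Lambda$ is a Blaschke sequence and $\re V\le\re b$ in $\D$ for some $b\in\B$.
\end{lemma}

\begin{proof}
Suppose that $\re V\le v=\re b$, and let $u$ be positive and harmonic. For $0<r<1$, Green's formula gives
\begin{align*}
\frac12\sum_\lambda(1-|\lambda|^2)u(r^2\lambda)&=\int u(r\xi)\re V(r\xi)\,d\sigma(\xi)\le\int u(r\xi)v(r\xi)\,d\sigma(\xi)\\
&=u(0)v(0)+\frac1\pi\int_{|z|<r}\nabla u\cdot\nabla v\,\log\frac r{|z|}\,dm(z).
\end{align*}
Since $|\nabla v|\lesssim1/(1-|z|)$ and $\sup_{|z|\le1/2}|\nabla u|\lesssim\int_\D|\nabla u|\,dm$, Fatou's lemma gives \eqref{eq:E}.

Conversely, assume \eqref{eq:E}. The choice $u\equiv1$ gives the Blaschke condition. Let $X$ be the space of real functions harmonic in a neighborhood of $\overline\D$, with the norm $\nm{u}=|u(0)|+\int_\D|\nabla u|\,dm$, and let $T_0u=\sum(1-|\lambda|^2)u(\lambda)$. The functional
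\[
u\mapsto\inf\big\{C\nm{u+v}-T_0v: v\in X,\ v\ge0\text{ in }\D\big\}
\]
is at least $-C\nm{u}$ by \eqref{eq:E}, and it is sublinear. By the Hahn--Banach theorem it dominates a linear functional $T$. Then $|Tu|\le C\nm{u}$ for all $u\in X$, and $Tu\ge T_0u$ for $u\ge0$. Let $u_z(\zeta)=\re\big((1+z\overline\zeta)/(1-z\overline\zeta)\big)$. The function $v(z)=\frac12Tu_z$ is harmonic, $v(z)\ge\frac12T_0u_z=\re V(z)$, and
\[
|\nabla v(z)|\lesssim\int_\D\frac{dm(\zeta)}{|1-z\overline\zeta|^3}\lesssim\frac1{1-|z|}.
\]
Thus $v$ is the real part of a Bloch function.
\end{proof}

\begin{proposition} \label{prop:nec}
If $\Sol(\Lambda)\cap H^p\neq\emptyset$, then $\Lambda$ satisfies \eqref{eq:E}. Moreover, the function $b$ in Lemma~\ref{lem:dual} can be chosen so that $(1-|\lambda|^2)|b'(\lambda)|\le C_0+2/p$ for all $\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
Let $f\in\Sol(\Lambda)\cap H^p$. Then $\Lambda$ is a Blaschke sequence, and $f=Be^{V+g}$ with $g$ as in Lemma~\ref{lem:fact}. Since $f/B\in H^p$, there is an analytic function $\Phi$ such that $|e^{V+g}|^p\le\re\Phi\le|\Phi|$. As $\re\Phi>0$, we have $\nm{\log\Phi}_\B\le2$. Take $b=p^{-1}\log\Phi-g$.
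\end{proof}

\begin{remark} \label{rem:E}
If $e^{cN_\Lambda}\in L^1(\sigma)$ for some $c>0$, then \eqref{eq:E} holds. Indeed, if $\re\Phi=P[e^{cN_\Lambda}]$, then $2c\re V\le\log|\Phi|$ by Jensen's inequality. To check exponential integrability we use the following consequence of Chebyshev's inequality: if $N=\sum_{j\ge1}N_j$ and $0\le N_j\le C$, then
\begin{equation} \label{eq:tail}
\sigma\{N>CJ+1\}\le\sum_{j>J}\int N_j\,d\sigma,\qquad J=1,2,\dotsc
\end{equation}
For instance, let $\Lambda$ be separated and $\sum(1-|\lambda|)^\beta<\infty$ for some $\beta<1$. If $N_j$ is the part of $N_\Lambda$ coming from $2^{-j}<1-|\lambda|\le2^{1-j}$, then $N_j\lesssim1$ and $\int N_j\,d\sigma\lesssim2^{-j(1-\beta)}$. Hence \eqref{eq:E} holds.
\end{remark}

\begin{example} \label{ex:blocks}
Let $\Gamma(n)=\{z:z^n=1/2\}$. Then $3/4\le n(1-|\lambda|^2)\le\log4$ for $\lambda\in\Gamma(n)$, and $N_{\Gamma(n)}\le3\log4$. Suppose that $n_{k+1}\ge2n_k$ and $n_{k+1}/n_k\to\infty$. Then $\bigcup_k\Gamma(n_k)$ is separated by an absolute constant. Its density is zero, because each $\Gamma(n_k)$ contributes $O(1)$ to the sum defining $D^+$ by \eqref{eq:V}, while $\Delta(a,r)$ meets only $o(\log\frac1{1-r})$ of these sets, uniformly in $a$.

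Take $n_k=2^{k^2}$ and positive integers $\nu_j$. Let $\Lambda$ be the union over $j\ge1$ of the blocks
\[
\big\{\lambda\in\Gamma(n_k): j<k\le j+\nu_j,\ 2^{-j}\le\arg\lambda<2^{1-j}\big\}.
\]
It is a Blaschke sequence if and only if $\sum\nu_j2^{-j}<\infty$. We claim that \eqref{eq:E} holds if and only if $\nu_j=O(j)$. Since $\sum_\lambda\kappa_\lambda(1-2^{-j})\gtrsim\nu_j$, necessity follows from \eqref{eq:V} and Lemma~\ref{lem:dual}. For sufficiency, note that the $j$th block contributes $O(\nu_j)$ to $N_\Lambda(e^{i\theta})$ if $2^{-j-1}\le|\theta|\le2^{2-j}$, and $O(2^{j-j^2})$ for the other $|\theta|\le\pi$. Thus $N_\Lambda(e^{i\theta})\lesssim\log(4/|\theta|)$, and Remark~\ref{rem:E} applies.

For $\nu_j=j$ all conclusions of Theorem~\ref{thm:main} hold, although $\Lambda$ is not a finite union of uniformly separated sequences. For $\nu_j=j^2$ we get a separated Blaschke sequence of density zero for which the conclusion of Theorem~\ref{thm:A} fails. \hfill$\diamond$
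\end{example}

Our Hardy space estimates rest on an analytic form of the exponential supermartingale argument; compare \cite{CWW}. Let $v$ be real and harmonic, and let $U\in C^2(\D)$ satisfy $|\nabla v|^2+|\nabla U|^2\le C\,\nabla^2U$, where $\nabla^2$ is the Laplacian. For $0<p\le1/(2C)$,
\[
\nabla^2e^{p(v-U)}=p\,e^{p(v-U)}\big(p|\nabla(v-U)|^2-\nabla^2U\big)\le0,
\]
and therefore
\begin{equation} \label{eq:super}
\sup_{0<r<1}\int e^{p(v-U)(r\xi)}\,d\sigma(\xi)<\infty.
\end{equation}

\begin{proposition} \label{prop:all}
Let $A\in H^\infty_2$. If one non-trivial solution of \eqref{eq:de} belongs to a Hardy space, then all solutions belong to $H^p$ for some $p>0$.
\end{proposition}

\begin{proof}
Let $f=Ge^g$ be the given solution. By \eqref{eq:G} and \eqref{eq:M}, $M_f\gtrsim|e^g|$ in $\D$. Apply \eqref{eq:super} with $v=-2\re g$ and $U=-\frac12\log(1-|z|^2)$. For small $0<p\le1$ we get
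\[
\int M_f(r\xi)^{-2p}\,d\sigma(\xi)\lesssim(1-r)^{-p/2};
\]
this is the classical integral means estimate for Bloch functions \cite[Chapter~8]{Pom}. With $r_k=1-2^{-k}$, \eqref{eq:M} gives
\[
I(\xi)=\int_0^1M_f(r\xi)^{-2}\,dr\lesssim\sum_{k\ge0}2^{-k}M_f(r_k\xi)^{-2},
\]
so that $\int I^p\,d\sigma\lesssim\sum2^{-kp/2}<\infty$. By \eqref{eq:second} and Cauchy's estimate, $|(fw_f)(r\xi)|$ is dominated for $r\ge1/2$ by $I(\xi)$ times a non-tangential maximal function of $f$. H\"older's inequality completes the proof.
\end{proof}

Until the end of Section~\ref{sec:normal} we assume that $D^+(\Lambda)<1$. As in \cite{G19}, we rely on Seip's theorem \cite[Theorem~1.2]{Seip}: if $\Lambda$ is separated and $D^+(\Lambda)<\alpha$, then any values $w_\lambda$ with $\sup_\lambda(1-|\lambda|^2)^\alpha|w_\lambda|\le1$ are taken on $\Lambda$ by a function whose $H^\infty_\alpha$-norm is at most $C(\Lambda,\alpha)$. The same constant works for every $\varphi_a(\Lambda)$, because $k\mapsto(k\circ\varphi_a)(\varphi_a')^\alpha$ is an isometry of $H^\infty_\alpha$. Fix $0<\varepsilon<\min\{1/2,1-D^+(\Lambda)\}$, and put
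\[
K_a(z)=|t_a(z)|^2\kappa_a(z)^\varepsilon=|t_a(z)|^{2+\varepsilon}|t_z(a)|^\varepsilon.
\]

\begin{lemma} \label{lem:peak}
There is a constant $C_1$ such that for every $a\in\Lambda\cup\Omega$ some analytic function $h_a$ satisfies
\[
(1-|a|^2)h_a(a)=1,\qquad h_a=0\text{ on }\Lambda\setminus\{a\},\qquad(1-|z|^2)|h_a(z)|\le C_1K_a(z).
\]
\end{lemma}

\begin{proof}
The points $\mu\in\varphi_a(\Lambda\setminus\{a\})$ satisfy $|\mu|\ge\delta$. Hence there is $k\in H^\infty_{1-\varepsilon}$, with norm bounded independently of $a$, such that $k(\mu)=1/\mu$ at these points. Take
\[
h_a=(1-|a|^2)^{-1}\,t_a^4\,\big(1-\varphi_a\cdot(k\circ\varphi_a)\big).\qedhere
\]
\end{proof}

\begin{proposition} \label{prop:exist}
The set $\Sol(\Lambda)$ is non-empty. If $\Lambda$ satisfies \eqref{eq:E}, then $\Sol(\Lambda)$ contains a function from some Hardy space.
\end{proposition}

\begin{proof}
The function $S=\sum_\lambda K_\lambda$ is bounded by \eqref{eq:sum}. Given a bounded sequence $\{d_\lambda\}$, let $g$ be a primitive of $\sum d_\lambda h_\lambda$. Then
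\[
(1-|\lambda|^2)g'(\lambda)=d_\lambda,\qquad(1-|z|^2)^2|g'(z)|^2\lesssim S(z)^2\lesssim S(z)\lesssim1.
\]
For $d_\lambda=c_\lambda$, Lemma~\ref{lem:fact} gives $Ge^g\in\Sol(\Lambda)$.

Now assume \eqref{eq:E}, let $b$ be given by Lemma~\ref{lem:dual}, and take $d_\lambda=c_\lambda+2(1-|\lambda|^2)b'(\lambda)$. Then $f=Ge^{g-2b}\in\Sol(\Lambda)$. Define
\[
U=\frac12\sum_\lambda U_\lambda,\qquad U_\lambda=|t_\lambda|^2\exp(-\kappa_\lambda^\varepsilon);
\]
the series converges locally uniformly together with its derivatives. By \eqref{eq:V}, $U\le\re V$, and hence
\[
|f|\le|e^{V+g-2b}|\le|e^{g-V}|\le e^{\re g-U}.
\]
Since $\log|t_\lambda|$ is harmonic, a computation in the variable $\varphi_\lambda(z)$ shows that
\[
(1-|z|^2)^2\,\nabla^2\log U_\lambda=4\varepsilon\big(1-\varepsilon|\varphi_\lambda|^2\big)\kappa_\lambda^\varepsilon\ge2\varepsilon\kappa_\lambda^\varepsilon.
\]
As $\nabla^2U_\lambda\ge U_\lambda\nabla^2\log U_\lambda$, we obtain $(1-|z|^2)^2\nabla^2U\gtrsim S$. On the other hand,
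\[
(1-|z|^2)|\nabla\log U_\lambda|\lesssim|t_z(\lambda)|+\kappa_\lambda^\varepsilon\lesssim|t_z(\lambda)|^\varepsilon.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:sum},
\[
(1-|z|^2)^2|\nabla U|^2\lesssim\Big(\sum_\lambda|t_\lambda(z)|^2|t_z(\lambda)|^\varepsilon\Big)^2\le S\sum_\lambda|t_\lambda(z)|^{2-\varepsilon}|t_z(\lambda)|^\varepsilon\lesssim S.
\]
Thus $|g'|^2+|\nabla U|^2\lesssim\nabla^2U$, and \eqref{eq:super} shows that $f\in H^p$ for small $p$.
\end{proof}

\section{Non-normality of all solutions} \label{sec:normal}

We modify a given $f\in\Sol(\Lambda)$ by factors $e^q$, where $q\in\B_\Lambda\cap\BMOA$. Recall that $q\in\BMOA$ if and only if $|q'|^2(1-|z|^2)\,dm$ is a Carleson measure, and that in this case $e^q$ belongs to some Hardy space \cite[Theorem~1]{CS}.

By an \emph{atom at} $a$ we mean a function $q\in\B_\Lambda$ such that $q(0)=0$ and $(1-|z|^2)|q'(z)|\le C_1K_a(z)$ in $\D$. Write $\ell(z)=\log\frac1{1-|z|}$.

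\begin{lemma} \label{lem:atom}
An atom $q$ at $a$ extends continuously to $\overline\D$, and $|q|\lesssim|t_a|^2$. If $\Sigma$ has at most one point in each annulus $\{j\le\ell(z)<j+1\}$, $j=0,1,\dotsc$, and $q_a$ is an atom at $a$ for each $a\in\Sigma$, then $\sum_{a\in\Sigma}q_a\in\B_\Lambda\cap\BMOA$.
\end{lemma}

\begin{proof}
Continuity follows from $|q'(z)|\le C(a)(1-|z|)^{\varepsilon-1}$. If $z=|z|\xi$ and $r\le|z|$, then $|1-\overline ar\xi|\ge\max\{1-r,|1-\overline az|/2\}$. Therefore
\[
|q(z)|\lesssim\int_0^1\frac{(1-|a|)^{2+\varepsilon}(1-r)^{\varepsilon-1}}{(1-r+|1-\overline az|)^{2+2\varepsilon}}\,dr\lesssim|t_a(z)|^{2+\varepsilon}\lesssim|t_a(z)|^2.
\]
Next, $K_a(z)\lesssim e^{-\varepsilon|\ell(z)-\ell(a)|}$, so $\sum_{a\in\Sigma}K_a$ is bounded. Hence $Q=\sum q_a$ lies in $\B_\Lambda$, and $|Q'|^2(1-|z|^2)\lesssim\sum_aK_a/(1-|z|^2)$. Integrate this over a Carleson box of side $h$. A term with $1-|a|\le h$ contributes at most $\int_\D K_a\,dm/(1-|z|^2)\lesssim1-|a|$. A term with $1-|a|>h$ contributes $O\big(h\,(h/(1-|a|))^\varepsilon\big)$. Both sums are geometric, and the total is $O(h)$.
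\end{proof}

\begin{lemma} \label{lem:osc}
Let $\Lambda$ be infinite and $f_0\in\Sol(\Lambda)$. There is $q\in\B_\Lambda\cap\BMOA$ such that $f=f_0e^q$ satisfies
\begin{equation} \label{eq:osc}
\sup_{\lambda\in\Lambda}M_f(\lambda)=\infty,\qquad\sup_{z\in\D}\frac{1-|z|^2}{M_f(z)}=\infty.
\end{equation}
\end{lemma}

\begin{proof}
We first find $c>0$ with the following property: if $\lambda\in\D$ and $a\in\Omega\cap[0,\lambda]$ satisfy $|a|\ge1/2$ and $\varrho(a,\lambda)\ge1/2$, then some atom at $a$ takes the value $c$ at $\lambda$. Let $\xi=\lambda/|\lambda|$. For integers $n\ge0$, the substitution $z=\varphi_a(s\xi)$ gives
\[
\Big|\int_0^\lambda h_a\varphi_a^n\,dz\Big|=\Big|\int_JF(s)s^n\,ds\Big|,\qquad F(s)=h_a(\varphi_a(s\xi))\,\varphi_a'(s\xi),
\]
where $J$ is an interval and $[-\frac12,\frac12]\subset J\subset(-1,1)$. The function $F$ is analytic in $\D$, $|F(0)|=1$, and $|F(s)|\le4C_1(1-|s|^2)^{\varepsilon-1}$. The supremum of these moments over $n$ exceeds a constant $c>0$ independent of $F$ and $J$. Otherwise Montel's theorem and dominated convergence would produce such a pair $F,J$ with all moments zero, contrary to the Weierstrass approximation theorem. The required atom is $\theta\int_0^zh_a\varphi_a^n\,d\zeta$, for suitable $n$ and $|\theta|\le1$.

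Choose $\lambda_n\in\Lambda$, $n\ge0$, such that $\ell_n=\ell(\lambda_n)$ increases and $\ell_{n-1}/\ell_n\to0$. For each integer $j$ with $\ell_{n-1}+1\le j\le\ell_n-3$, pick $a\in\Omega\cap[0,\lambda_n]$ with $j\le\ell(a)<j+1$. This is possible, since the corresponding radial segment is connected and has $\varrho$-diameter greater than $2\delta$. Let $\Sigma_n$ be the set of these points, and for $a\in\Sigma_n$ let $q_a$ be an atom at $a$ with $q_a(\lambda_n)=c$. By Lemma~\ref{lem:atom},
\[
Q=\sum_{n\ge1}(-1)^n\sum_{a\in\Sigma_n}q_a\in\B_\Lambda\cap\BMOA.
\]
At the point $\lambda_n$, the sets $\Sigma_i$ with $i<n$ contribute $O(\ell_{n-1})$, since atoms are uniformly bounded. Those with $i>n$ contribute $O(1)$, since $|t_a(\lambda_n)|\le2e^{\ell_n-\ell(a)}$. Hence $Q(\lambda_n)=(-1)^nc\,\ell_n+o(\ell_n)$. By \eqref{eq:M}, $|\log M_{f_0}(\lambda_n)|=O(\ell_n)$. It suffices to take for $q$ a large positive multiple of $Q$.
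\end{proof}

The first condition in \eqref{eq:osc} makes $f$ non-normal. We use the second one to treat all the other solutions at once, by forcing $w_f$ to vanish at points where $f$ is very small. Write $q^*(\xi)=\sup_{0<r<1}|q(r\xi)|$.

\begin{proposition} \label{prop:nonnormal}
Suppose that $f\in\Sol(\Lambda)$ satisfies \eqref{eq:osc}. Then there is $q\in\B_\Lambda\cap\BMOA$, with $e^{q^*}\in L^p(\sigma)$ for all $p<\infty$, such that every non-trivial solution of the equation \eqref{eq:de} satisfied by $fe^q$ is non-normal.
\end{proposition}

\begin{proof}
\emph{Choice of points.} Let $b_n$ maximize $\Psi(z)=(1-|z|^2)/M_f(z)$ over $|z|\le1-1/n$. Then $\Psi(b_n)\to\infty$ and $|b_n|\to1$. Choose $a_n$ with $\varrho(a_n,b_n)\le2\delta\le\varrho(a_n,\Lambda)$, and put $\omega_n=f(a_n)^2/(1-|a_n|^2)$. Let $z\in\Delta(a_n,\delta)\subset\Omega$. By \eqref{eq:M},
\[
\Psi(sz)\lesssim\Psi(sb_n)\le\Psi(b_n)\simeq\frac{1-|a_n|}{|f(a_n)|},\qquad0\le s\le1.
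\]
The path $\gamma_z$ stays at bounded hyperbolic distance from $[0,z]$, and $|\zeta-a_n|\lesssim1-|\zeta|$ on it. Together with \eqref{eq:path}, this gives
\begin{equation} \label{eq:conc}
\int_{\gamma_z}\frac{|\omega_n|\,|d\zeta|}{|f(\zeta)|^2}\lesssim1,\qquad
\frac{|\omega_n|}{|f(\zeta)|^2}\lesssim\frac{1-|a_n|}{|\zeta-a_n|^2}\quad(\zeta\in\gamma_z),
\end{equation}
uniformly in $n$ and $z\in\Delta(a_n,\delta)$.

\emph{Creating one zero.} Let $q_n(z)=\int_0^zh_{a_n}\,d\zeta$, which is an atom at $a_n$. For $\tau\in\C$ and $|\zeta|<\delta$ define
\[
W_n(\tau,\zeta)=\omega_n\,w_{fe^{\tau q_n}}\big(\varphi_{a_n}(\zeta)\big)=\omega_n\int_{z_0}^{\varphi_{a_n}(\zeta)}f^{-2}e^{-2\tau q_n}\,dz.
\]
These functions are analytic, and $|W_n|\le Ce^{C|\tau|}$ by \eqref{eq:conc}. Moreover, $\partial_\zeta W_n=E_ne^{-2\tau Q_n}$, where $E_n=\omega_n(f\circ\varphi_{a_n})^{-2}\varphi_{a_n}'$ and $Q_n=q_n\circ\varphi_{a_n}$ are uniformly bounded for $|\zeta|<\delta$, and $E_n(0)=Q_n'(0)=-1$. After passing to a subsequence, $W_n$, $E_n$ and $Q_n$ converge locally uniformly to $W$, $E$ and $Q$.

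We claim that $W$ has a zero. If not, then Hadamard's theorem in the variable $\tau$ gives $W=\alpha(\zeta)e^{\tau\beta(\zeta)}$, where $\alpha=W(0,\cdot)$ is zero-free and $\beta=\partial_\tau W(0,\cdot)/\alpha$. Thus
\[
(\alpha'+\tau\alpha\beta')\,e^{\tau\beta}=E\,e^{-2\tau Q}.
\]
For $\zeta$ near the origin the right-hand side does not vanish for any $\tau$. This forces $\beta'=0$, and then $\beta=-2Q$, near the origin. That contradicts $Q'(0)=-1$. Hence there is $\tau_0$ such that the non-constant function $W(\tau_0,\cdot)$ has a zero.

Let $k\in\B_\Lambda$ be continuous on $\overline\D$, and put $F_n=fe^{k+\tau_0q_n}$. By \eqref{eq:conc} and the uniform continuity of $k$,
\[
\omega_ne^{2k(a_n)}\,w_{F_n}\circ\varphi_{a_n}-W_n(\tau_0,\cdot)\longrightarrow0
\]
uniformly for $|\zeta|<\delta$. By Hurwitz's theorem, $w_{F_n}$ has a zero in $\Delta(a_n,\delta)$ for all large~$n$.

\emph{Iteration.} Say that $F\in\Sol(\Lambda)$ has the property $(P_j)$ if $M_F(\lambda)>j$ for some $\lambda\in\Lambda$, and there is a point $z_j$ such that
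\[
\varrho(z_j,\Lambda)>\delta,\qquad w_F(z_j)=0,\qquad|F(z_j)|<(1-|z_j|^2)/j.
\]
For fixed $j$ and $k$, the function $F_n$ above has this property for all large $n$. Indeed, the exponents $k+\tau_0q_n$ are uniformly bounded, $M_f$ is unbounded on $\Lambda$, and $\Psi\simeq\Psi(b_n)\to\infty$ on $\Delta(a_n,\delta)$. By Hurwitz's theorem, $(P_j)$ defines a relatively open subset of $\Sol(\Lambda)$ in the topology of locally uniform convergence.

Put $k_0=0$ and define $k_j=k_{j-1}+\tau_0q_{n_j}$ inductively. Here $n_j$ is so large that $fe^{k_j}$ has $(P_j)$, that $\ell(a_{n_j})\ge j^2$, and that $\ell(a_{n_j})\ge\ell(a_{n_{j-1}})+1$ if $j>1$. Since $q_n\to0$ locally uniformly, we may let $n_j$ grow so fast that $q=\lim k_j$ exists and $F=fe^q$ retains every $(P_j)$. By Lemma~\ref{lem:atom}, $q\in\B_\Lambda\cap\BMOA$ and $q^*\lesssim N_\Sigma$, where $\Sigma=\{a_{n_j}\}$. By \eqref{eq:tail}, $\sigma\{N_\Sigma>4J+1\}\lesssim e^{-J^2}$, so $e^{q^*}\in L^p(\sigma)$ for all $p<\infty$.

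The non-zero multiples of $F$ are non-normal, as $M_F$ is unbounded on $\Lambda$. Every other non-trivial solution is $y=F\,(\alpha w_F+\beta)$ with constants $\alpha\ne0$ and $\beta$. Now $y(z_j)=\beta F(z_j)\to0$, while by \eqref{eq:logder}
\[
(1-|z_j|^2)|y'(z_j)|=(1-|z_j|^2)\Big|\frac\alpha{F(z_j)}+\beta F'(z_j)\Big|\ge|\alpha|\,j-o(1).
\]
Hence $y$ is non-normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f_0\in\Sol(\Lambda)$ from Proposition~\ref{prop:exist}. Lemma~\ref{lem:osc} and Proposition~\ref{prop:nonnormal} give $q\in\B_\Lambda\cap\BMOA$ such that the equation satisfied by $f_0e^q\in\Sol(\Lambda)$ has the properties (i) and (ii). If \eqref{eq:E} holds, we take $f_0$ from a Hardy space. Then $f_0e^q$ lies in a Hardy space by H\"older's inequality, and Proposition~\ref{prop:all} gives (iii). The converse assertion is Proposition~\ref{prop:nec}.
\end{proof}

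\begin{proof}[Proof of Theorem~\ref{thm:us}]
After a rotation, $\Lambda$ accumulates at $1$. We begin with the construction of \cite{G17,GH}, using a different unbounded factor. Let $L(z)=\log\frac4{1-z}$, and define $k$ by
\[
e^{k(z)}=(1+z)\,\frac{L(z)}{L(-z)}.
\]
Since $\re L\ge\log2$, the imaginary part of $k$ is bounded, and so $k\in\BMOA$. By Carleson's interpolation theorem, there is a bounded analytic function $h$ such that
\[
B'(\lambda)h(\lambda)+k'(\lambda)=-\frac{B''(\lambda)}{2B'(\lambda)},\qquad\lambda\in\Lambda.
\]
For any $q\in\B_\Lambda\cap\BMOA$, put $g=k+Bh+q$ and $F=Be^g$. Then $A=-F''/F$ is analytic. Since $|B|\gtrsim1$ on $\Omega$, we have there
\[
|A|\lesssim|B''|+|B'||g'|+|g'|^2+|g''|.
\]
As $B,g\in\BMOA$, it follows that $A\in H^\infty_2$, and that the restriction of $|A|^2(1-|z|^2)^3\,dm$ to $\Omega$ is a Carleson measure. Each $\Delta(\lambda,\delta)$ carries mass $O(1-|\lambda|)$, so the whole measure is a Carleson measure; compare \cite[Theorem~1]{G25}. By \eqref{eq:M}, $M_F\simeq|e^{k+q}|$ in $\D$.

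For $q=0$ this function satisfies \eqref{eq:osc}: consider zeros tending to $1$, and real points tending to $-1$. Let $q$ be given by Proposition~\ref{prop:nonnormal}. It remains to estimate $F$ and $Fw_F$. Since $|1+sz|\ge\max\{1-s,|1+z|/2\}$,
\[
\int_0^1|e^{-2k(sz)}|\,ds\lesssim\int_0^1\frac{|L(-sz)|^2}{|1+sz|^2}\,ds\lesssim\frac{|L(-z)|^2}{|1+z|}.
\]
Thus \eqref{eq:second} yields $|F(z)|+|(Fw_F)(z)|\lesssim e^{3q^*(\xi)}|L(z)L(-z)|$ for $z=r\xi$. Hence both solutions lie in $H^p$ for every $p<\infty$.
\end{proof}

\section{Perturbation of zeros}

The device of moving points inwards in order to obtain a strict density inequality goes back to Beurling and Seip \cite{Seip}.

\begin{proposition} \label{prop:density}
Suppose that $\eta>0$, and that $\Sol(\Lambda')\ne\emptyset$ for every $\eta$-perturbation $\Lambda'$ of $\Lambda$. Then $\Lambda$ is separated and $D^+(\Lambda)<1$.
\end{proposition}

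\begin{proof}
Separation holds since $\Sol(\Lambda)\neq\emptyset$, and we may assume that $\eta\le\delta$. The perturbations form the compact space $\prod_\lambda\overline{\Delta(\lambda,\eta)}$. Those which are zero-sequences for some $A$ with $\nm{A}_{H^\infty_2}\le n$ form a closed subset. This follows from the theorems of Montel and Hurwitz, once the solutions are normalized by $M_f(0)=1$. By Baire's theorem one of these subsets has an interior point. Thus there are $n$ and a finite set $\Lambda_0\subset\Lambda$ such that, with the points of $\Lambda_0$ kept in suitable positions, every $\eta$-perturbation of the other points gives a zero-sequence with $\nm{A}_{H^\infty_2}\le n$.

This property is conformally invariant, because the substitution $f\mapsto(f\circ\varphi_a)(\varphi_a')^{-1/2}$ preserves the norm of the coefficient. Hence it suffices to prove that
\begin{equation} \label{eq:goal}
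(1+\eta)\sum_{\lambda\in\Lambda_r}(1-|\lambda|)\le\log\frac1{1-r}+C,\qquad\Lambda_r=\{\lambda\in\Lambda\setminus\Lambda_0:\tfrac12<|\lambda|<r\},
\end{equation}
where $C$, like all constants below, depends only on $n$, $\eta$ and $\delta$.

Move each $\lambda\in\Lambda_r$ to the point $\lambda^*\in[0,\lambda]$ with $\varrho(\lambda,\lambda^*)=\eta$. Then $1-|\lambda^*|\ge(1+\eta)(1-|\lambda|)$ and $|\lambda^*|>2/5$. Let $f$ be a solution for the resulting sequence. For $\lambda\in\Lambda_r$, let $f_\lambda$ be a solution for the sequence which differs from it only in that $\lambda$ has not been moved. Both coefficients are taken with norm at most $n$. Define
\[
v=\varphi_\lambda\,\varphi_{\lambda^*}\Big(\frac{f'}f-\frac{f_\lambda'}{f_\lambda}\Big).
\]
At a zero $\zeta$ of a solution, the logarithmic derivative is $(z-\zeta)^{-1}+O(z-\zeta)$. Therefore $v$ is analytic and vanishes at $\mu^*$ for all $\mu\in\Lambda_r\setminus\{\lambda\}$, while $|v(\lambda^*)|=\eta/(1-|\lambda^*|^2)$. By \eqref{eq:logder} and the maximum principle in the discs $\Delta(\mu,2\delta)$, $\mu\in\Lambda$, we have $\nm{v}_{H^\infty_1}\le C$. Hence there is a constant $0<s<\delta$ such that $|v|\ge\eta/2$ on $\overline{\Delta(\lambda^*,s)}$.

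Let $\Pi(z)=\prod_{\mu\in\Lambda_r}\varphi_{\mu^*/r}(z/r)$. By the Schwarz--Pick lemma and the maximum principle,
\[
|v(z)|\,\varrho(z,\lambda^*)\le|v(z)\,\varphi_{\lambda^*/r}(z/r)|\le\frac{C}{1-r}\,|\Pi(z)|,\qquad|z|\le r.
\]
So $|\Pi|\gtrsim1-r$ on the parts of the circles $\partial\Delta(\lambda^*,s)$, $\lambda\in\Lambda_r$, which lie in $|z|\le r$. Also $|\Pi|=1$ for $|z|=r$. Since $\Pi$ has no zeros outside the discs $\Delta(\lambda^*,s)$, the minimum principle gives $|\Pi(0)|\gtrsim1-r$. Consequently,
\[
\sum_{\lambda\in\Lambda_r}(r-|\lambda^*|)\le\sum_{\lambda\in\Lambda_r}\log\frac r{|\lambda^*|}\le\log\frac1{1-r}+C.
\]
As $\Lambda_r$ has $O(1/(1-r))$ points, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
An $\eta$-perturbation changes $1-\varrho(a,\lambda)$, and by Harnack's inequality the value $u(\lambda)$ of a positive harmonic function, by a factor of at most $(1+\eta)/(1-\eta)$. Hence (a) persists under sufficiently small perturbations, and (c) follows from Theorem~\ref{thm:main}. Clearly (c) implies (b). Finally, (b) implies (a) by Propositions~\ref{prop:nec} and~\ref{prop:density}.
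\end{proof}

\section{Two counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
The sequence will be a subset of $\bigcup_j\Gamma(n_j)$, where $n_j\ge jn_{j-1}$. By Example~\ref{ex:blocks} it is separated and has density zero, and $C_0$ is an absolute constant. Choose $0<\theta\le1/4$ with $\theta(C_0+2/p)\le1/8$. On $\partial\D$ define $k_0=1$ and the Riesz products
\[
k_j(\xi)=\prod_{i=1}^j\big(1+\theta\psi(\xi^{n_i})\big),\qquad\psi(\xi)=\re\sum_{\nu\ge1}\nu2^{-\nu}\xi^\nu.
\]
Since $|\psi|\le2$ and $\psi$ has mean zero, we may fix $s$ with $\int(1+\theta\psi)^{1/2}\,d\sigma<s<1$. For $\lambda\in\Gamma(n_j)$ write $k(\lambda)=k_{j-1}(\lambda/|\lambda|)$, and put
\[
\Lambda_j=\{\lambda\in\Gamma(n_j):k(\lambda)\ge s^{-j}\},\qquad\mu_j=\frac1{n_j}\sum_{\lambda\in\Lambda_j}k(\lambda),\qquad\Lambda=\bigcup_{j\ge1}\Lambda_j.
\]
We choose $n_j$ inductively so large that the following statements hold.
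\begin{enumerate}
\item[(I)] Both $\int k_j\,d\sigma$ and $n_j^{-1}\sum_{\Gamma(n_j)}k(\lambda)$ lie in $(1/2,2)$. Moreover, $\int k_j^{1/2}\,d\sigma\le s^j$ and $n_j^{-1}\sum_{\Gamma(n_j)}k(\lambda)^{1/2}\le2s^{j-1}$.
\item[(II)] $\int k_jN_{\Lambda_i}\,d\sigma>\mu_i/4$ whenever $i\le j$ and $\Lambda_i\ne\emptyset$.
\item[(III)] For every $b$ analytic in a neighborhood of $\overline\D$ with $b(0)=0$,
\[
\Big|\int b(\xi)k_{j-1}(\xi)\psi(\xi^{n_j})\,d\sigma(\xi)-\frac1{2n_j^2}\sum_{\lambda\in\Gamma(n_j)}\lambda b'(\lambda)k(\lambda)\Big|\le2^{-j}\nm{b}_\B.
\]
\end{enumerate}
Statement (I), and (II) for $i<j$, follow from the convergence of Riemann sums and from the fact that $\int u(\xi)v(\xi^n)\,d\sigma\to\int u\,d\sigma\int v\,d\sigma$ for continuous $u,v$. For $i=j$ use $k_j\ge k_{j-1}/2$, which gives
\[
\int k_jN_{\Lambda_j}\,d\sigma\ge\frac12\sum_{\lambda\in\Lambda_j}(1-|\lambda|^2)P[k_{j-1}](\lambda)\ge\Big(\frac38-o(1)\Big)\mu_j,\qquad n_j\to\infty.
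\]
To obtain (III), first replace $k_{j-1}(\xi)$ by $\xi^{-l}$, $l\in\Z$, and write $n=n_j$. In terms of the Fourier coefficients of $b$, the two expressions become
\[
\frac12\sum_{\nu\in\Z}|\nu|2^{-|\nu|}\,\widehat b(\nu n+l)\qquad\text{and}\qquad\frac12\sum_{\nu\in\Z}\Big(\nu+\frac ln\Big)2^{-\nu-l/n}\,\widehat b(\nu n+l).
\]
These coefficients vanish at non-positive integers and are $O(\nm{b}_\B)$. Hence both expressions are $O(\nm{b}_\B)$ uniformly in $l$ and $n$, and for fixed $l$ their difference is $o(1)\nm{b}_\B$ as $n\to\infty$. Since the Fourier series of $k_{j-1}$ converges absolutely, (III) holds for large $n_j$.

By (I), $\Lambda_j$ has at most $2s^jn_j$ points. Thus $\int N_{\Lambda_j}\,d\sigma\lesssim s^j$, and $\Lambda$ satisfies \eqref{eq:E} by Remark~\ref{rem:E}. Again by (I),
\begin{equation} \label{eq:rest}
\frac1{n_j}\sum_{\lambda\in\Gamma(n_j)\setminus\Lambda_j}k(\lambda)\le2s^{j/2-1}.
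\end{equation}
So $\mu_j\ge1/4$ for large $j$. In particular, $\Lambda$ is infinite.

Suppose that $\Sol(\Lambda)\cap H^p\ne\emptyset$, and take $b$ from Proposition~\ref{prop:nec}. Integrate the inequality $\re V(r\xi)\le\re b(r\xi)$ against
\[
k_J(\xi)=1+\theta\sum_{j\le J}k_{j-1}(\xi)\psi(\xi^{n_j}),
\]
apply (III) to $b(rz)-b(0)$, and let $r\to1^-$. Using (II) and \eqref{eq:rest}, we get
\begin{align*}
\frac18\sum_{j\le J}\mu_j\le\frac12\int k_JN_\Lambda\,d\sigma&\le C(b)+\theta\sum_{j\le J}\frac1{2n_j^2}\sum_{\lambda\in\Lambda_j}|b'(\lambda)|k(\lambda)\\
&\le C(b)+\frac{2\theta}3\Big(C_0+\frac2p\Big)\sum_{j\le J}\mu_j\le C(b)+\frac1{12}\sum_{j\le J}\mu_j,
\end{align*}
where $C(b)$ does not depend on $J$. This is impossible, since $\sum\mu_j=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
\emph{An equation with many zeros.} Represent the compact surface $y^2=x^6-1$ as $\D/\mathcal G$, where $\mathcal G$ is a Fuchsian group. Lifting the quadratic differential $x\,dx^2/y^2$ gives a function $Q\in H^\infty_2$ which has a simple zero $z_1$ and satisfies $(Q\circ\gamma)(\gamma')^2=Q$ for all $\gamma\in\mathcal G$. After a conjugation, $\mathcal G$ contains $\gamma_0(z)=(z+\rho)/(1+\rho z)$ for some $0<\rho<1$.

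Consider $F''+TQF=0$ for large $T>0$. In the variable $u$ given by $z=z_1+(TQ'(z_1))^{-1/3}u$, it tends to Airy's equation $Y''+uY=0$ as $T\to\infty$. Every non-trivial solution of the latter has infinitely many zeros. Given $n$, compactness of normalized initial data and Hurwitz's theorem therefore provide $T$ such that every non-trivial solution $F$ has at least $n$ zeros in $\Delta(z_1,1/2)$. By invariance, the same holds in each disc $\Delta(\gamma(z_1),1/2)$, $\gamma\in\mathcal G$. Since $\mathcal G$ is cocompact, every disc $\Delta(a,r)$ with $r\ge r_0$ then contains at least $cn/(1-r)$ zeros, where $c>0$ and $r_0<1$ do not depend on $n$ or $a$. Fix $n\ge2/c$ and a corresponding $T$. The zero set $Z$ of any non-trivial solution satisfies
\begin{equation} \label{eq:many}
\sum_{\zeta\in Z\cap\Delta(a,r)}\log\frac r{\varrho(a,\zeta)}\ge2\log\frac1{1-r}-C,\qquad a\in\D,\ 0<r<1.
\end{equation}
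The map $F\mapsto(F\circ\gamma_0)(\gamma_0')^{-1/2}$ acts on the solution space and preserves Wronskians. Hence it has an eigenvalue of modulus at most one. Let $F$ be a corresponding eigenfunction, with zero set $Z$. Iteration, Cauchy's estimate and \eqref{eq:M} give
\begin{equation} \label{eq:floquet}
M_F(x)\lesssim(1-x)^{1/2},\qquad0\le x<1.
\end{equation}

\emph{A convex subdomain.} Let $\beta(y)=|y|/\log(1/|y|)$ for $|y|<1$, with $\beta(0)=0$. This function is convex, and $\beta(y)\ge ey^2$. For $1\le\tau\le2$, the set
\[
D_\tau=\{\zeta=1-s+iy:\tau\beta(y)<s<1\}
\]
is a convex subdomain of $\D$. Writing $L=\log(e/s)$, we have $1-|\zeta|\simeq s$ and $|y|\le sL$ in $D_\tau$. By separation, $Z\cap D_1$ has $O(j)$ points with $j\le L<j+1$. For each of them, and $j\ge2$, the set of $\tau\in[1,2]$ with $0<s-\tau\beta(y)<sj^{-3}$ has length at most $4j^{-3}$. By the Borel--Cantelli lemma we can fix $D=D_\tau$ so that
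\begin{equation} \label{eq:away}
s-\tau\beta(y)\ge sL^{-3}\quad\text{for all but finitely many }\zeta\in Z\cap D.
\end{equation}
Near the point $1$, the distance $d(\zeta)$ to $\partial D$ is comparable to $s-\tau\beta(y)$. Note that $\beta(y)=o(|y|)$ as $y\to0$. Hence, for fixed $r<1$ and all real $x$ close enough to $1$, we have $\overline{\Delta(x,r)}\subset D$ and $d(\zeta)\gtrsim1-|\zeta|$ on this disc, with a constant independent of $r$. In particular, $Z\cap D$ is infinite.

Let $\chi$ map $\D$ conformally onto $D$, and put $f=(F\circ\chi)(\chi')^{-1/2}$ and $\Lambda=\chi^{-1}(Z\cap D)$. Then $f$ solves \eqref{eq:de} with $A=T(Q\circ\chi)(\chi')^2+\frac12S_\chi$, where $S_\chi$ is the Schwarzian derivative. The Schwarz--Pick lemma and the univalence of $\chi$ give $A\in H^\infty_2$. By convexity, $|\chi'|\ge|\chi'(0)|/4$.

Join a point $\zeta\in D$ close to $1$ to the real point $x=1-s-sL$, first horizontally and then vertically. This path lies in $D$, and its hyperbolic length in $\D$ is $O(\log L)$. By \eqref{eq:M} and \eqref{eq:floquet},
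\begin{equation} \label{eq:small}
M_F(\zeta)\lesssim s^{1/2}L^C,\qquad\zeta\in D.
\end{equation}
Thus $f\in\Sol(\Lambda)$ is bounded.

\emph{Normality.} By Lemma~\ref{lem:fact}, any member of $\Sol(\Lambda)$ has the form $\widetilde f=fe^{g\circ\chi}$, where $g$ is analytic in $D$, $g'=0$ on $Z\cap D$, and $d(\zeta)|g'(\zeta)|\lesssim1$. Apply Jensen's formula to $(g\circ\varphi_x)'$ in $|z|\le r$. By \eqref{eq:many},
\[
\limsup_{x\to1^-}\,(1-x^2)|g'(x)|\lesssim\frac{(1-r)^2}{1-r}=1-r.
\]
As $r<1$ is arbitrary, $g(x)=o(\log\frac1{1-x})$ as $x\to1^-$. If $\zeta\in Z\cap D$ is close to $1$, then integration along the path above and \eqref{eq:away} give
\[
|g(\zeta)-g(1-s-sL)|\lesssim\int_0^{sL}\frac{du}{sL^{-3}+u}+\frac{|y|}{sL}\lesssim\log L.
\]
Hence $g(\zeta)=o(L)$ as $\zeta\to1$ in $Z\cap D$. For $\lambda\in\Lambda$ and $\zeta=\chi(\lambda)$, the Schwarz--Pick lemma and \eqref{eq:small} now yield
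\[
M_{\widetilde f}(\lambda)\le M_F(\zeta)\,|\chi'(\lambda)|^{-1/2}\,|e^{g(\zeta)}|\le e^{-L/2+o(L)}.
\]
So $M_{\widetilde f}$ is bounded on $\Lambda$, and $\widetilde f$ is normal.
\end{proof}

\end{document}
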